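# A direct proof of compact generation for the homotopy category of injectives of a locally coherent category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Šťovíček proved that the homotopy category of injectives of a locally coherent Grothendieck category is compactly generated, and that its compact objects form the bounded derived category of finitely presentable objects. We give a short elementary proof. Coproducts are constructed by iterating an enlargement of complexes given by a $2\times2$ matrix, and compactness is read off from the construction. The proof uses no model structures, cotorsion pairs, functor categories, minimal complexes or unbounded K-injective resolutions.

## 1. Introduction

Throughout, $\mathcal G$ is a locally coherent Grothendieck category and $\mathcal A=\operatorname{fp}\mathcal G$ is its subcategory of finitely presentable objects.

**Theorem** (Šťovíček [Š, Corollary 6.13]). *The triangulated category $\mathbf K(\operatorname{Inj}\mathcal G)$ has coproducts and is compactly generated. Taking injective resolutions gives a triangle equivalence*
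$$
i\colon \mathbf D^b(\mathcal A)\xrightarrow{\ \sim\ }\mathbf K(\operatorname{Inj}\mathcal G)^c
$$
*onto the subcategory of compact objects.*

The locally noetherian case is due to Krause [K1, Proposition 2.3]. In general there are two further difficulties. A subobject of a finitely presentable object need not be finitely presentable, which affects generation. More seriously, a direct sum of injectives need not be injective, so coproducts in $\mathbf K(\operatorname{Inj}\mathcal G)$ cannot be computed termwise.

### Earlier proofs

* Šťovíček [Š] identifies $\mathbf K(\operatorname{Inj}\mathcal G)$ with the derived category of fp-injective objects. He uses a cotorsion pair for the pure derived category, the deconstructibility of the class of fp-injectives, and two abelian model structures.

* Krause [K4, Theorem 4.9] gives the shortest earlier proof known to me. He presents $\mathcal G$ as the quotient of $\operatorname{Mod}\mathcal A$ by the effaceable functors. Using K-injective resolutions and a generation criterion, he identifies $\mathbf K(\operatorname{Inj}\operatorname{Mod}\mathcal A)$ with $\mathbf D(\operatorname{Mod}\mathcal A)$. Using homotopically minimal complexes and the same criterion for effaceable functors, he identifies $\mathbf K(\operatorname{Inj}\mathcal G)$ with a perpendicular subcategory. Neeman's localization theorem and a derived form of Auslander's formula finish the proof.

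* Positselski and Šťovíček [PS] extend the theorem to abelian DG-categories. Their treatment develops the coderived model structure and a description of coacyclic objects as filtered colimits.

### What is new

The contribution is a simpler proof, specifically a direct construction of coproducts that makes compactness evident. We embed any complex $X$ in an explicit complex $X'$ with three properties:

1. $X'/X$ is contractible;
2. each inclusion $X^n\to X'^n$ factors through an injective object;
3. if $X$ has fp-injective terms, so does $X'$.

Iterating gives a complex of injectives. For a direct sum of complexes of injectives, the iteration changes neither the homotopy classes of maps *to* complexes of injectives nor those *from* finitely presentable objects. The first fact gives coproducts and the second gives compactness. This construction (Proposition 3) replaces all the functor-category machinery in Krause's proof, including the K-injective resolutions, the minimal complexes and the localization theorem.

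Several ideas are borrowed.

* The use of fp-injectives and of filtrations by contractible complexes comes from [Š, §6], where the filtrations arise from cotorsion pairs.
* The iteration follows Grothendieck's construction of injective objects [G, §1.10].
* Part (i) of Proposition 3 gives a left adjoint to $\mathbf K(\operatorname{Inj}\mathcal G)\subseteq\mathbf K(\mathcal G)$. Its existence is known [K3], and Neeman gave an explicit construction [N3].
* The generation criterion (Proposition 4) is due to Šťovíček [Š, Corollary 5.5] and Krause [K4, Proposition 4.2]. Our proof of it is a shortening of Krause's.

Sections 2 and 3 contain the whole proof of the Theorem. Section 4 recovers the accompanying results of [Š]: the comparison with fp-injectives, the model structure, and the recollement. No result of [Š], [K4], [PS] or [N3] is assumed.

## 2. Preliminaries

The category $\mathcal A$ is essentially small and closed in $\mathcal G$ under kernels, cokernels and extensions. Every object of $\mathcal G$ is a filtered colimit of objects of $\mathcal A$. We use two immediate consequences, for $F\in\mathcal A$.

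* **(F1)** If $M\to F$ is an epimorphism, there is a map $B\to M$ with $B\in\mathcal A$ such that $B\to F$ is an epimorphism.
* **(F2)** Every subobject of $F$ is a sum of subobjects lying in $\mathcal A$, and finite sums of such subobjects lie in $\mathcal A$.

Besides basic homological algebra, we quote three classical facts. The last two serve only to identify the compact objects.

* **(Baer)** An object $M$ is injective if, whenever $U\subseteq F\in\mathcal A$, every map $U\to M$ extends to $F$ [S2, Proposition V.2.9].
* **(Thick)** If a triangulated category with coproducts is generated by a set of compact objects, its compact objects form the thick subcategory generated by that set [N1, Lemma 2.2], [N2, Theorem 2.1].
* **(Bounded)** The functor $\mathbf D^b(\mathcal A)\to\mathbf D(\mathcal G)$ is fully faithful. Its essential image consists of the complexes whose cohomology is bounded and lies in $\mathcal A$ [KS, Theorem 15.3.1].

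Objects are regarded as complexes in degree $0$. For complexes $X,Y$, let $\operatorname{Hom}(X,Y)$ be the total Hom complex, with differential $\partial$. Thus
$$H^n\operatorname{Hom}(X,Y)=\operatorname{Hom}_{\mathbf K(\mathcal G)}(X,Y[n]).$$
We write $X\perp Y$ if $\operatorname{Hom}(X,Y)$ is acyclic. An increasing chain of subcomplexes $(X_\alpha)_{\alpha\le\lambda}$ is *continuous* if $X_\mu=\bigcup_{\alpha<\mu}X_\alpha$ for every limit ordinal $\mu\le\lambda$.

The next two lemmas are standard (compare [E] and [S1]). We include their proofs.

**Lemma 1.** *Let $J$ be a complex of injectives.*

*(a) The functor $\operatorname{Hom}(-,J)$ is exact. Hence if two terms of a short exact sequence of complexes are $\perp J$, so is the third.*

*(b) Let $(X_\alpha)_{\alpha\le\lambda}$ be a continuous chain with $X_0=0$ and $X_{\alpha+1}/X_\alpha\perp J$ for all $\alpha<\lambda$. Then $X_\lambda\perp J$.*

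*Proof.* Part (a) is clear. For (b), let $f\in\operatorname{Hom}(X_\lambda,J)$ be a cocycle. We construct compatible elements $h_\alpha\in\operatorname{Hom}(X_\alpha,J)$ with $\partial h_\alpha=f|_{X_\alpha}$. Start with $h_0=0$ and take unions at limit ordinals. Given $h_\alpha$, extend it degreewise to an element $h\in\operatorname{Hom}(X_{\alpha+1},J)$. The cocycle $f|_{X_{\alpha+1}}-\partial h$ lies in the acyclic subcomplex $\operatorname{Hom}(X_{\alpha+1}/X_\alpha,J)$, so it equals $\partial k$ for some $k$ vanishing on $X_\alpha$. Put $h_{\alpha+1}=h+k$. At the end, $f=\partial h_\lambda$. ∎

Call $M\in\mathcal G$ *fp-injective* if, whenever $A\subseteq B$ with $A,B\in\mathcal A$, every map $A\to M$ extends to $B$.

**Lemma 2.** *(a) The fp-injective objects include the injectives and are closed under coproducts and filtered colimits.*

*(b) Let $0\to M\to N\to P\to0$ be exact with $M$ fp-injective. The sequence stays exact under $\operatorname{Hom}(F,-)$ for every $F\in\mathcal A$. If $N$ is also fp-injective, then so is $P$.*

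*Proof.* Part (a) holds because $\operatorname{Hom}(A,-)$ preserves coproducts and filtered colimits for $A\in\mathcal A$.

For (b), let $f\colon F\to P$. Applying (F1) to $N\times_PF\to F$ gives an epimorphism $p\colon B\to F$ in $\mathcal A$ and a lift $g\colon B\to N$ of $fp$. The object $A=\ker p$ lies in $\mathcal A$, and $g$ maps it into $M$. Extend $g|_A$ to $g'\colon B\to M$. Then $g-g'$ vanishes on $A$ and induces a lift $F\to N$ of $f$.

Now suppose $N$ is fp-injective and $A\subseteq B$ is any inclusion in $\mathcal A$. A map $A\to P$ lifts to $N$, and the lift extends to $B$. So $P$ is fp-injective. ∎

By (b) and the long exact Ext sequence, our definition agrees with the usual one: $\operatorname{Ext}^1(F,M)=0$ for all $F\in\mathcal A$.

## 3. Proof of the Theorem

**Proposition 3.** *Every complex $X$ is a subcomplex of a complex of injectives $RX$ with the following properties.*

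*(i) For every complex of injectives $J$, the map $\operatorname{Hom}(RX,J)\to\operatorname{Hom}(X,J)$ is a quasi-isomorphism.*

*(ii) If $X$ has fp-injective terms, the map $\operatorname{Hom}(F,X)\to\operatorname{Hom}(F,RX)$ is a quasi-isomorphism for every $F\in\mathcal A$.*

*Proof.* **One step.** Embed each $X^n$ in an injective $E^n$, and let $\pi\colon E^n\to C^n=E^n/X^n$ be the projection. Extend the differential of $X$ to maps $\delta\colon E^n\to E^{n+1}$. Since $\delta$ preserves $X$ and $\delta^2$ vanishes on $X$, there are maps $\bar\delta\colon C^n\to C^{n+1}$ and $\theta\colon C^n\to E^{n+2}$ with
$$
\bar\delta\pi=\pi\delta,\qquad \theta\pi=\delta^2 .
$$
Composing with the epimorphism $\pi$ shows that also $\delta\theta=\theta\bar\delta$ and $\pi\theta=\bar\delta^2$. These four identities say exactly that
$$
X'^n=E^n\oplus C^{n-1},\qquad
d=\begin{pmatrix}\delta&-\theta\\ \pi&-\bar\delta\end{pmatrix}
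$$
defines a complex. It contains $X$ as a subcomplex, through the inclusions $X^n\subseteq E^n$.

The quotient $X'/X$ has terms $C^n\oplus C^{n-1}$. It is contractible, because its differential $\bar d$ satisfies $\bar ds+s\bar d=1$, where
$$
\bar d=\begin{pmatrix}\bar\delta&-\bar\delta^2\\ 1&-\bar\delta\end{pmatrix},
\qquad
s=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
$$
If $X$ has fp-injective terms, then so does $X'$, by Lemma 2.

**Iteration.** Choose an infinite regular cardinal $\kappa$ such that each $F\in\mathcal A$ has fewer than $\kappa$ subobjects. Put $X_0=X$ and $X_{\alpha+1}=(X_\alpha)'$, and take colimits at limit ordinals. Filtered colimits are exact, so this gives a continuous chain of subcomplexes of $RX:=X_\kappa$.

Let $U\subseteq F\in\mathcal A$ and $f\colon U\to X_\kappa^n$. The subobjects $f^{-1}(X_\alpha^n)$, for $\alpha<\kappa$, form a chain with union $U$. Fewer than $\kappa$ of them are distinct, so by regularity one of them equals $U$. Thus $f$ lands in some $X_\alpha^n$, and hence in an injective subobject of $X_{\alpha+1}^n$. Therefore $f$ extends to $F$. By (Baer), $RX$ has injective terms.

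**Property (i).** Lemma 1(b), applied to the chain $(X_\alpha/X)_{\alpha\le\kappa}$, gives $RX/X\perp J$. Now use the exactness of $\operatorname{Hom}(-,J)$.

**Property (ii).** By induction and Lemma 2(a), every $X_\alpha$ has fp-injective terms. By Lemma 2(b), the sequence
$$
0\to\operatorname{Hom}(F,X_\alpha)\to\operatorname{Hom}(F,X_{\alpha+1})\to\operatorname{Hom}(F,X_{\alpha+1}/X_\alpha)\to0
$$
is exact. Its last term is contractible, so its first map is a quasi-isomorphism. Since $H^*\operatorname{Hom}(F,-)$ preserves filtered colimits, induction shows that $\operatorname{Hom}(F,X)\to\operatorname{Hom}(F,X_\alpha)$ is a quasi-isomorphism for all $\alpha\le\kappa$. ∎

**Proposition 4.** *Let $J$ be a complex of injectives with $F\perp J$ for all $F\in\mathcal A$. Then $J$ is contractible.*

*Proof.* We first show that $U\perp J$ whenever $U\subseteq F\in\mathcal A$. By (F2), write $U=\sum_{\beta<\lambda}A_\beta$ with $A_\beta\in\mathcal A$, and use induction on the cardinal $\lambda$. If $\lambda$ is finite, then $U\in\mathcal A$. Otherwise consider the continuous chain $U_\alpha=\sum_{\beta<\alpha}A_\beta$, for $\alpha\le\lambda$. For $\alpha<\lambda$, both $U_\alpha$ and $U_{\alpha+1}$ are sums of fewer than $\lambda$ of the $A_\beta$. By induction and Lemma 1(a), $U_{\alpha+1}/U_\alpha\perp J$. Lemma 1(b) gives $U\perp J$.

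Let $Z^n\subseteq J^n$ be the kernel of the differential. A map $U\to Z^n$ is a cocycle of $\operatorname{Hom}(U,J)$, so it lifts to $J^{n-1}$. The lift extends to $F$, so $Z^n$ is injective by (Baer). The case $U=F$ shows that $J^{n-1}\to Z^n$ is an epimorphism, because $\mathcal A$ generates $\mathcal G$. Hence all the sequences
$$0\to Z^{n-1}\to J^{n-1}\to Z^n\to0$$
are exact and split. ∎

*Proof of the Theorem.* **Coproducts.** Let $(J_t)$ be a family of complexes of injectives. Their termwise direct sum $S$ is their coproduct in $\mathbf K(\mathcal G)$. By Proposition 3(i), the maps $J_t\to S\to RS$ exhibit $RS$ as their coproduct in $\mathbf K(\operatorname{Inj}\mathcal G)$.

**Compact generators.** Let $F\to iF$ be an injective resolution of $F\in\mathcal A$. Its cone is acyclic and bounded below. Every map from such a complex to a complex of injectives is null-homotopic, by the usual degree-by-degree construction. So there are natural isomorphisms
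$$
\operatorname{Hom}_{\mathbf K(\mathcal G)}(iF,J[n])\cong H^n\operatorname{Hom}(F,J)
\qquad\text{for } J\in\mathbf K(\operatorname{Inj}\mathcal G).
\tag{1}
$$
The complex $S$ has fp-injective terms by Lemma 2(a). Hence both canonical maps
$$
\bigoplus_t H^0\operatorname{Hom}(F,J_t)\longrightarrow H^0\operatorname{Hom}(F,S)\longrightarrow H^0\operatorname{Hom}(F,RS)
$$
are isomorphisms: the first because $F$ is finitely presentable, and the second by Proposition 3(ii). By (1), $iF$ is compact. By (1) and Proposition 4, the objects $iF$ generate $\mathbf K(\operatorname{Inj}\mathcal G)$.

**All compact objects.** Let $\mathcal B\subseteq\mathbf K(\operatorname{Inj}\mathcal G)$ consist of the complexes $J$ whose cohomology is bounded and lies in $\mathcal A$, and which satisfy $X\perp J$ for all acyclic $X$. This subcategory is thick. The last condition makes $\mathcal B\to\mathbf D(\mathcal G)$ fully faithful, and it holds for bounded below complexes of injectives. By (Bounded), taking injective resolutions is therefore an equivalence $i\colon\mathbf D^b(\mathcal A)\to\mathcal B$.

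Since $\mathcal A$ generates $\mathbf D^b(\mathcal A)$ as a triangulated category, $\mathcal B$ is the thick subcategory generated by the objects $iF$. By (Thick), $\mathcal B=\mathbf K(\operatorname{Inj}\mathcal G)^c$. ∎

## 4. The accompanying results

This section is not needed for the Theorem. It shows that Propositions 3 and 4 also yield Theorems 6.12 and 7.7 of [Š].

### Comparison with fp-injectives

A complex $X$ is *coacyclic* (in the sense of Becker [B]) if $X\perp J$ for every complex of injectives $J$. The coderived category $\mathbf D^{\mathrm{co}}(\mathcal G)$ is the Verdier quotient of $\mathbf K(\mathcal G)$ by the coacyclic complexes. A complex $X$ is *pure acyclic* if $F\perp X$ for every $F\in\mathcal A$.

The fp-injective objects form an extension-closed subcategory $\operatorname{Fpinj}\mathcal G$. The acyclic complexes of this exact category are the acyclic complexes of $\mathcal G$ with fp-injective terms and cocycles. They are pure acyclic by Lemma 2(b). Conversely, let $X$ be a pure acyclic complex of fp-injectives. Every map from an object of $\mathcal A$ to $Z^n(X)$ lifts to $X^{n-1}$, so $X$ is acyclic and $Z^n(X)$ is fp-injective. Thus $\mathbf D(\operatorname{Fpinj}\mathcal G)$ is the quotient of $\mathbf K(\operatorname{Fpinj}\mathcal G)$ by its pure acyclic complexes.

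**Corollary 5.** *A complex of fp-injectives is coacyclic if and only if it is pure acyclic. The inclusions induce triangle equivalences*
$$
\mathbf K(\operatorname{Inj}\mathcal G)\simeq\mathbf D(\operatorname{Fpinj}\mathcal G)\simeq\mathbf D^{\mathrm{co}}(\mathcal G).
$$

*Proof.* Let $X$ have fp-injective terms. Propositions 3(i), 4 and 3(ii) give, in turn,
$$
X\text{ coacyclic}\iff RX\text{ contractible}\iff RX\text{ pure acyclic}\iff X\text{ pure acyclic}.
$$
For any complex $X$, the map $X\to RX$ has coacyclic cone by Proposition 3(i). Complexes of injectives are right orthogonal to coacyclic complexes by definition. Hence $\mathbf K(\operatorname{Inj}\mathcal G)$ is equivalent to the quotient of either $\mathbf K(\operatorname{Fpinj}\mathcal G)$ or $\mathbf K(\mathcal G)$ by its coacyclic complexes. ∎

### The model structure

The model structure now follows by the same formal argument as in [Š]. We use two general results, valid in any Grothendieck category.

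* The right $\operatorname{Ext}^1$-orthogonal of a generating set is the right half of a functorially complete cotorsion pair [SŠ, Corollary 2.15].
* Suppose $\mathcal W$ is closed under summands and has the two-out-of-three property for short exact sequences. If $(\mathcal C\cap\mathcal W,\mathcal F)$ and $(\mathcal C,\mathcal W\cap\mathcal F)$ are functorially complete cotorsion pairs, then $\mathcal C,\mathcal W,\mathcal F$ are the cofibrant, trivial and fibrant objects of an abelian model structure [H, Theorem 2.2].

**Corollary 6.** *The category of complexes over $\mathcal G$ has a hereditary abelian model structure whose fibrant objects are the complexes of fp-injectives and whose trivial objects are the coacyclic complexes. Its trivially fibrant objects are the pure acyclic complexes of fp-injectives, and its homotopy category is $\mathbf D^{\mathrm{co}}(\mathcal G)$.*

*Proof.* Let $\mathcal F$ be the class of complexes of fp-injectives and $\mathcal W$ the class of coacyclic complexes. The class $\mathcal W$ is closed under summands and has the two-out-of-three property by Lemma 1(a). Recall that $\operatorname{Ext}^1(X,Y)=H^1\operatorname{Hom}(X,Y)$ whenever all extensions of $X$ by $Y$ split degreewise.

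For $F\in\mathcal A$, let $D^nF$ be the complex $F\xrightarrow{1}F$ in degrees $n,n+1$. These complexes generate the category of complexes, and $\operatorname{Ext}^1(D^nF,Y)=\operatorname{Ext}^1(F,Y^n)$. Their right orthogonal is therefore $\mathcal F$. Adding all shifts of objects of $\mathcal A$ cuts the orthogonal down to the pure acyclic complexes in $\mathcal F$. By Corollary 5, these form the class $\mathcal W\cap\mathcal F$.

We obtain functorially complete cotorsion pairs $(\mathcal C_0,\mathcal F)$ and $(\mathcal C,\mathcal W\cap\mathcal F)$. Both are hereditary, since their right halves are closed under cokernels of monomorphisms by Lemmas 1(a) and 2(b).

As $\mathcal F$ contains all complexes of injectives, $\mathcal C_0\subseteq\mathcal C\cap\mathcal W$. Conversely, for $X\in\mathcal C\cap\mathcal W$, choose an exact sequence $0\to Y\to T\to X\to0$ with $Y\in\mathcal F$ and $T\in\mathcal C_0$. Then $Y\in\mathcal W\cap\mathcal F$, so the sequence splits and $X\in\mathcal C_0$. This gives the model structure.

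Its weak equivalences are the composites of a monomorphism with coacyclic cokernel followed by an epimorphism with coacyclic kernel. By Lemma 1(a) and the mapping cylinder factorization, these are exactly the maps with coacyclic cone. So the homotopy category is $\mathbf D^{\mathrm{co}}(\mathcal G)$. ∎

### The recollement

Here we use the standard localization theorem, combined with Brown representability ([N1, Theorem 2.1], [K2, §5]). Let $\mathcal T$ be compactly generated and $\mathcal P$ a set of compact objects. Let $\mathcal N$ be the right orthogonal of all shifts of objects of $\mathcal P$. Then:

* $\mathcal N\to\mathcal T\to\mathcal T/\mathcal N$ is part of a recollement of compactly generated categories;
* the quotient functor identifies $\operatorname{thick}(\mathcal P)$ with $(\mathcal T/\mathcal N)^c$;
* $\mathcal N^c$ is equivalent to the idempotent completion of $\mathcal T^c/\operatorname{thick}(\mathcal P)$.

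**Corollary 7.** *Suppose $\mathcal G$ has a generating set $\mathcal S\subseteq\mathcal A$ of objects of finite projective dimension. Let $\mathbf K_{\mathrm{ac}}(\operatorname{Inj}\mathcal G)$ be the homotopy category of acyclic complexes of injectives. Then*
$$
\mathbf K_{\mathrm{ac}}(\operatorname{Inj}\mathcal G)\longrightarrow\mathbf K(\operatorname{Inj}\mathcal G)\longrightarrow\mathbf D(\mathcal G)
$$
*is part of a recollement of compactly generated categories. Moreover, $\mathbf K_{\mathrm{ac}}(\operatorname{Inj}\mathcal G)^c$ is equivalent to the idempotent completion of $\mathbf D^b(\mathcal A)/\mathbf D(\mathcal G)^c$.*

*Proof.* Take $\mathcal T=\mathbf K(\operatorname{Inj}\mathcal G)$ and $\mathcal P=\{iF: F\in\mathcal S\}$, and let $J\in\mathcal T$. If $F\perp J$ for all $F\in\mathcal S$, then $J$ is acyclic, because $\mathcal S$ generates $\mathcal G$. Conversely, if $J$ is acyclic and $F\in\mathcal S$, then
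$$
H^n\operatorname{Hom}(F,J)=\operatorname{Ext}^m(F,Z^{n-m}(J))=0\qquad\text{for }m\gg0 .
$$
By (1), $\mathcal N=\mathbf K_{\mathrm{ac}}(\operatorname{Inj}\mathcal G)$.

For every complex $X$, the map $X\to RX$ is a quasi-isomorphism, since each step has contractible cokernel and filtered colimits are exact. So every complex admits a quasi-isomorphism to an object of $\mathcal T$, and therefore $\mathcal T/\mathcal N\simeq\mathbf D(\mathcal G)$. The Theorem and the localization theorem now give all the assertions. ∎
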